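# Even elliptic finite-gap potentials and their monodromy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathcal Pot_X(\alpha,d)$ be the set of even finite-gap potentials on an elliptic curve $X$ that have coefficients $\alpha_i(\alpha_i+1)$ at the half-periods and $d$ further pairs of poles. Treibich proved that $\#\mathcal Pot_X(\alpha,2)=27$ for generic $X$. We determine how these potentials are permuted when $X$ varies, for every $d\ge2$. Let $\mu$ be the type attached to $\alpha$, and let $p_6(d)$ be the coefficient of $t^d$ in $\prod_{m\ge1}(1-t^m)^{-6}$. Suppose that $\min\mu_i\ge d$ and that $\alpha$ avoids an algebraic set of codimension at least two, depending only on $d$. Then there are $p_6(d)$ potentials for generic $X$, they form one irreducible family, and their monodromy group is the full symmetric group. The bound $\min\mu_i\ge d$ cannot be lowered.

## 1. Introduction

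Let $X=\mathbb C/\Lambda$ have half-periods $\omega_0=0,\omega_1,\omega_2,\omega_3$. For $\alpha\in\mathbb N^4$ put $a_i=\alpha_i+\frac12$ and consider

$$u(x)=\sum_{i=0}^3\big(a_i^2-\tfrac14\big)\wp(x-\omega_i)+2\sum_{l=1}^d\big(\wp(x-\rho_l)+\wp(x+\rho_l)\big),\tag{1}$$

where the $2d$ points $\pm\rho_l$ are distinct. The finite-gap (or hyper-elliptic) potentials of this form make up $\mathcal Pot_X(\alpha,d)$. We use three known facts.

1. The potential (1) is finite-gap if and only if
$$\sum_{i}a_i^2\wp'(\rho_l-\omega_i)+2\sum_{k\ne l}\big(\wp'(\rho_l-\rho_k)+\wp'(\rho_l+\rho_k)\big)=0\qquad(1\le l\le d).\tag{D-G}$$
For any $a\in\mathbb C^4$, this system says that all solutions of $\psi''=(u+E)\psi$ are meromorphic at the points $\pm\rho_l$, for every $E$ ([DG], [GW]).

2. For every $X$ and every $\alpha\in\mathbb N^4$, the set $\mathcal Pot_X(\alpha,d)$ is finite ([TV1]; see [T2, §1]).

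3. Each $\alpha$ has a *type* $\mu\in\mathbb N^4$ ([TV2]). By the formulas in [T2, §5.4], the $\mu_i$ are the absolute values of the four integers among the eight numbers $\frac12(a_0\pm a_1\pm a_2\pm a_3)$.

The cases $d=0$ and $d=1$ are treated in [TV2] and [T1]. In [T2, Theorem 5.12], Treibich obtains $27$ potentials for $d=2$, any $\alpha$ and generic $X$. He also conjectures that the generic cardinality is independent of $\alpha$ for all $d$. Chou, Wang and Wu [CWW] show that the count $27$ holds on every $X$ if multiplicities are included.

These counts do not say whether the potentials are related to each other. Curves with numbered half-periods are parametrized by $\lambda\in\mathfrak X=\mathbb P^1\setminus\{0,1,\infty\}$. For fixed $\alpha$, the sets $\mathcal Pot_X(\alpha,d)$ form a covering of a cofinite subset of $\mathfrak X$. Let $G(\alpha,d)$ be its monodromy group. It is the Galois group of (D-G) over $\mathbb C(\lambda)$. Write

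$$\sum_d p_6(d)t^d=\prod_{m\ge1}(1-t^m)^{-6}=1+6t+27t^2+98t^3+315t^4+\cdots.$$

**Main Theorem.** *Let $d\ge2$.*

1. *There is an algebraic set $\mathcal E_d\subset\mathbb C^4$ of dimension at most $2$ with the following property. If $\alpha\in\mathbb N^4\setminus\mathcal E_d$ and $\min\mu_i\ge d$, then $\#\mathcal Pot_X(\alpha,d)=p_6(d)$ for all but finitely many $X$, and $G(\alpha,d)$ is the symmetric group on $p_6(d)$ letters.*
2. *This conclusion fails for every $\alpha\in\mathbb N^4$ such that some $\mu_i$ equals $d-1$.*

Only $O_d(B^2)$ vectors $\alpha$ with entries at most $B$ lie in $\mathcal E_d$. We do not determine this set, and we do not know whether it can be taken empty.

To prove the theorem we let $X$ degenerate to a nodal curve and attach a combinatorial label to each potential. Near certain hyperplanes in the space of complex $a$, one explicit equation governs which labels are exchanged.

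The method borrows from several sources. Finding a transposition and then showing that it spreads is the usual strategy for enumerative Galois groups [H]. Monodromy-free potentials are indexed by partitions or Maya diagrams in [O], [CM] and [GGM]. Lemma 2.2 is a form of Jimbo's parametrization of the Fricke cubic [J]. The generating series is of Yau–Zaslow type [YZ]. Related irreducibility and monodromy results concern Lamé functions [EGMP] and rational curves on K3 surfaces of low genus [Z].

Section 2 defines the labels, and Section 3 derives the local equation. Section 4 counts the potentials with a given label. Section 5 computes the group. An asymptotic estimate is deferred to Appendix A.

## 2. The family of potentials near a nodal curve

From now on $a\in\mathbb C^4$, and we use the coordinates

$$b_1=\tfrac12(a_0+a_1),\quad b_2=\tfrac12(a_0-a_1),\quad b_3=\tfrac12(a_2+a_3),\quad b_4=\tfrac12(a_2-a_3).$$

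We call the index $r$ of $b_r$ a *colour*.

Put $e_j=\wp(\omega_j)$ and $\lambda=(e_3-e_2)/(e_1-e_2)$. The function $(\wp-e_2)/(e_1-e_2)$ maps a solution of (D-G) to a divisor of degree $d$ on $\mathbb P^1$, that is, to a point of $\mathbb P^d$. Since $\mathbb N^4$ is Zariski dense, fact 2 gives a dense Zariski open set $\mathcal U\subset\mathbb C^4\times\mathfrak X$ over which the solutions form an unramified covering $\mathcal P$, say of degree $N$. Let

$$\pi:\overline{\mathcal P}\to\mathbb C^4\times\mathbb P^1$$

be the finite normal covering extending it.

Let $W$ be the set of $a$ such that $(a,0)$ lies on no component of the complement of $\mathcal U$ other than $\{\lambda=0\}$. We call $a$ *general* if $a\in W$ and $1,b_1,\dots,b_4$ are linearly independent over $\mathbb Q$.

Near $\lambda=0$ take $\Lambda=2\pi i\mathbb Z+2\log q\,\mathbb Z$, with $\omega_1=\pi i$ and $\omega_2=\log q$. Then $\lambda=16q+\cdots$, so $q$ is a local coordinate. Changing $\wp$ by a constant, we write

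$$\wp(x)=\sum_{n\in\mathbb Z}p(x+2n\log q),\qquad p(x)=\frac1{4\sinh^2(x/2)}.$$

**Lemma 2.1.** *If $(a,q)\to(a^*,0)$ and $a_i^*\notin\mathbb Q$, then the poles $\rho_l$ stay away from $\omega_i$.*

**Proof.** Suppose that $k\ge1$ pairs tend to $\omega_i$. The limit potential has coefficient $c^2-\frac14$ there, with $c^2=a_i^{*2}+4k$. The trace of the monodromy along a small fixed circle is continuous, so $\cos2\pi c=\cos2\pi a_i^*$. Hence $c=n\pm a_i^*$ with $n\in\mathbb Z$, and $n^2\pm2na_i^*=4k$. This forces $a_i^*\in\mathbb Q$. ∎

The solutions of $\psi''=(u+E)\psi$ are meromorphic on the strip $\log|q|<\operatorname{Re}x<0$. Three operators act on them.

- $M\psi(x)=\psi(x+2\pi i)$.
- $R\psi(x)=\psi(-x)$, where $\psi$ is continued across the segment $(0,\pi i)$.
- $\tilde R$ is defined like $R$, in the coordinate $\tilde x=\log q-x$.

For an eigenvalue $\zeta=e^{2\pi i\sigma}$ of $M$, put

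$$f(E,\zeta)=\operatorname{tr}\big[(M-\zeta)R(M-\zeta^{-1})\tilde R\big].$$

**Lemma 2.2.** *The function $q^{2\sigma}f$ does not depend on the choice of $\log q$, and*

$$f(E,\zeta)f(E,\zeta^{-1})=\prod_{r=1}^4(2\cos2\pi\sigma+2\cos2\pi b_r).\tag2$$

**Proof.** By continuity we may assume $M=\operatorname{diag}(\zeta,\zeta^{-1})$. Then $f=4\sin^2(2\pi\sigma)R_{21}\tilde R_{12}$. Adding $2\pi i$ to $\log q$ replaces $\tilde R$ by $M^{-1}\tilde RM$, and so multiplies $f$ by $\zeta^{-2}$. This gives the first claim.

The operators $R$ and $M^{-1}R$ are half-turns about $0$ and $\pi i$. The local exponents give $\det R=-1$, $\operatorname{tr}R=-2i\cos\pi a_0$ and $\operatorname{tr}M^{-1}R=2i\cos\pi a_1$. Solving for $R_{11}$ and $R_{22}$, we find

$$-4\sin^2(2\pi\sigma)R_{12}R_{21}=\prod_{r=1,2}(2\cos2\pi\sigma+2\cos2\pi b_r).\tag3$$

The same identity holds for $\tilde R$ with $r=3,4$, and (2) follows. ∎

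Consider a sequence in $\mathcal P$ with $a$ convergent and $q\to0$. Choose the $\rho_l$ in the closed strip, and choose them and $\log q$ with bounded imaginary parts. After extracting a subsequence, there are real numbers $0=X_0>\dots>X_h=\log|q|$, with gaps tending to infinity, such that each $\rho_l$ stays at bounded distance from one $X_i$.

We may also assume that $u(x)$, $u(x+X_i)$ for $0<i<h$, and $u(\log q-x)$ converge, to $u_0$, $u_i$ and $u_h$ respectively. Here

$$u_0=(a_0^2-\tfrac14)p(x)+(a_1^2-\tfrac14)p(x-\pi i)+2\sum_{l=1}^{k_0}\big(p(x-\rho_l)+p(x+\rho_l)\big),\qquad u_i=2\sum_{l=1}^{k_i}p(x-\rho_{i,l}).$$

The potential $u_h$ has the form of $u_0$ with $a_2,a_3,k_h$, and $\sum_ik_i=d$. We call such a sequence *degenerating*.

For each $u_i$ and $E=\sigma^2$, let $J_\sigma\sim e^{\sigma x}$ and $J^+_\sigma\sim e^{-\sigma x}$ be the Frobenius solutions at $-\infty$ and $+\infty$. As functions of $\sigma$ they have at most simple poles, located at $-\frac12,-1,-\frac32,\dots$. Along a pole-free horizontal line with $0<\operatorname{Im}x<\pi$, define

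$$T_i(\sigma)=\operatorname{Wr}(J_\sigma^+,J_\sigma)/2\sigma.$$

The Volterra equation for $J_\sigma$ gives the standard estimate

$$T_i(\sigma)=1+\frac1{2\sigma}\int u_i\,dx+O(|\sigma|^{-2})\qquad(\operatorname{Re}\sigma\ge0,\ \sigma\to\infty).\tag4$$

Each function $p(x-\rho)$ has integral $-1$ along this line.

**Proposition 2.3.** *On compact subsets of $\mathbb C\setminus\frac12\mathbb Z$, for bounded $a$ and small $q$, the Floquet exponent $\sigma$ with $\sigma^2$ close to $E$ parametrizes the pairs $(E,\zeta)$. Along a degenerating sequence, uniformly on such subsets,*

$$q^{2\sigma}f\longrightarrow\Phi(\sigma):=4\sin^2(2\pi\sigma)\,T_0T_h\prod_{0<i<h}T_i^2 .$$

*Moreover $R_{12}R_{21}\to T_0(\sigma)T_0(-\sigma)$.*

The proof is in Appendix A. Every sequence with $a$ bounded and $q\to0$ has a degenerating subsequence. Hence $q^{2\sigma}f$ is bounded on these compact sets. By (2), it is also bounded below in modulus, away from the zeros of the right side of (2).

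**Definition 2.4.** A *diagram* is a set $D\subset\mathbb Z+\frac12$ obtained from the *vacuum* $\{j<0\}$ by removing finitely many elements and adding equally many positive ones. The elements of $D$ are *particles* and the other sites are *holes*. The size of $D$ is

$$|D|=\sum_jj\big([j\in D]-[j<0]\big),$$

where $[\cdot]$ is $1$ if the condition holds and $0$ otherwise. Diagrams of size $n$ correspond to partitions of $n$. A particle at $j$ forces $|D|\ge j+\frac12$, and a hole at $j$ forces $|D|\ge\frac12-j$.

A *label* is a tuple $\ell=(D_1,\dots,D_4;s_1,s_2,\dots)$ of four diagrams and integers $s_m\ge0$, with $\sum_r|D_r|+\sum_m ms_m=d$.

**Proposition 2.5.** *Suppose that the limit of $a$ along a degenerating sequence is general. Then there is a unique label such that:*

1. *$\Phi(j-b_r)=0$ if and only if $j\in D_r$, for $j\in\mathbb Z+\frac12$;*
2. *$\Phi$ has order $\pm(2s_m+2)$ at $\pm m/2$, for $m\ge1$.*

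*The function $\Phi$ depends only on this label and on $a$.*

**Proof.** Let $0<i<h$. The poles of $u_i$ have trivial monodromy, so $J_\sigma=T_i(\sigma)J^+_{-\sigma}$. Taking Wronskians gives $T_i(\sigma)T_i(-\sigma)=1$. By (4), $T_i$ is therefore rational, and its poles lie at the points $-m/2$. Thus

$$\prod_{0<i<h}T_i=\prod_m\Big(\frac{\sigma-m/2}{\sigma+m/2}\Big)^{s_m},\qquad s_m\ge0,\qquad\sum_m ms_m=\sum_{0<i<h}k_i .$$

Next compare $T_0$ with

$$T_*(\sigma)=\frac{\Gamma(\sigma)\Gamma(\sigma+1)\Gamma(\sigma+\frac12)^2}{\prod_{r=1,2}\Gamma(\sigma+\frac12+b_r)\Gamma(\sigma+\frac12-b_r)} .$$

By (3) and the reflection formula, $T_0(\sigma)T_0(-\sigma)=T_*(\sigma)T_*(-\sigma)$. By (4) and Stirling's formula, $T_0/T_*=1-2k_0/\sigma+O(|\sigma|^{-2})$ for $\operatorname{Re}\sigma\ge0$. So $T_0/T_*$ is rational.

The product $T_0(\sigma)T_0(-\sigma)$ has a double pole at $m/2$, and $T_0(-\sigma)$ has at most a double pole there. Hence $T_0(m/2)\ne0$. The zeros $\pm(j-b_r)$ of the product are simple, so each is a zero of exactly one factor. Putting $D_r=\{j:T_0(j-b_r)=0\}$, we get

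$$\frac{T_0}{T_*}=\prod_{r=1,2}\prod_j\Big(\frac{\sigma-j+b_r}{\sigma+j-b_r}\Big)^{[j\in D_r]-[j<0]},$$

a finite product. The coefficient of $1/\sigma$ gives

$$k_0=\sum_{r,j}(j-b_r)\big([j\in D_r]-[j<0]\big).$$

Since $1,b_1,b_2$ are independent over $\mathbb Q$, the sets $D_1,D_2$ are diagrams and $|D_1|+|D_2|=k_0$. The same argument applied to $T_h$ gives $D_3$ and $D_4$. All the assertions follow from these formulas and (2). ∎

## 3. A local model for the covering along the walls

**Definition 3.1.** A *wall* is a hyperplane $b_r=c$ with $c\in\frac12\mathbb Z$. Fix any $a^*\in\mathbb C^4$ and put $\epsilon_r=b_r-b_r^*$.

The colour $r$ is *resonant* if $b_r^*\in\frac12\mathbb Z$. If $m\ge1$ and $b_r^*\pm m/2\in\mathbb Z+\frac12$, these two sites form the *$m$-pair* of colour $r$. For a given label, the pair is *mixed* if it contains exactly one particle of $D_r$. A mixed pair is *inverted* if that particle is at the upper site.

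Let $K_m$ and $I_m\subset K_m$ be the sets of colours whose $m$-pair is mixed and inverted respectively, and put

$$\nu_m=s_m+|I_m|.$$

Two labels are in the same *class* at $a^*$ if they have the same diagrams in the non-resonant colours, the same number of particles in each pair, and the same numbers $\nu_m$.

Raising a particle by $m$ adds $m$ to the size of a diagram. So the labels in a class correspond exactly to the choices of subsets $I_m\subset K_m$ with $|I_m|\le\nu_m$.

Let $\xi\in\pi^{-1}(a^*,0)$. Let $\mathcal S$ be the component containing $\xi$ of the preimage of a small polydisc. Since $\mathcal S$ is normal, the complement of a proper analytic subset is connected, and bounded holomorphic functions on that complement extend to $\mathcal S$.

**Proposition 3.2.**

1. *If $\mathcal S$ is small enough, the labels of all degenerating sequences in $\mathcal S$ with a fixed general $a$ lie in one class at $a^*$, independent of $a$.*
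2. *For each $m\ge1$ there are holomorphic functions $\delta=\delta_m$, $t_r$ $(r\in K_m)$ and $U_m$ near $\xi$, with $U_m(\xi)\ne0$, such that*
$$t_r(t_r-\epsilon_r)=\delta,\qquad F_m:=\delta^{\,\nu_m+1-|K_m|}\prod_{r\in K_m}t_r=q^mU_m.\tag5$$
*Along the sequences in 1, $t_r\to\epsilon_r$ if $r\in I_m$, and $t_r\to0$ otherwise.*
3. *If $a^*$ is general, $U_m(\xi)^2$ depends only on $a^*$ and the label.*

**Proof.** Only finitely many sites and values of $m$ distinguish the labels, so we may shrink $\mathcal S$ for each of them in turn.

*Non-resonant colours.* Regard $q^{2\sigma}f$ as a function of $\sigma$. By (2), the product of its values at $j-b_r$ and $b_r-j$ is zero. So one of the two values vanishes identically on $\mathcal S$. This decides whether $j\in D_r$, in the same way for all the sequences.

*The annulus.* Fix $m$. For small $q$ the strip contains a vertical line on which $u$ is small. Hence $\operatorname{tr}M\to2\cos2\pi\sqrt E$ locally uniformly. Near $E=m^2/4$, the equation $(-1)^m\operatorname{tr}M=2\cos2\pi\kappa$ defines a holomorphic function $\kappa^2$, close to $(\sqrt E-m/2)^2$. Call its critical value $-4\delta$. Then $\delta\to0$ with $q$, and $\kappa^2=y^2-4\delta$ for a coordinate $y(E)$ close to $\sqrt E-m/2$.

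Put $y=v+v'$, $\kappa=v-v'$ and $\zeta=(-1)^me^{2\pi i\kappa}$. For a small fixed $\theta$, the function $g=q^{2\kappa}f$ is holomorphic on

$$\mathcal A=\{vv'=\delta,\ |v|\le\theta,\ |v'|\le\theta\}.$$

We have $\sigma=m/2+\kappa$ on $|v|=\theta$, and $\sigma=-m/2+\kappa$ on $|v'|=\theta$. The bounds following Proposition 2.3 give

$$|g|\asymp|q|^{-m}\ \text{ on }|v|=\theta,\qquad|g|\asymp|q|^{m}\ \text{ on }|v'|=\theta.\tag6$$

Along a sequence with general $a$, Proposition 2.5 shows that $g$ has negative winding number on a sufficiently small fixed circle in the variable $v'$. If $\delta$ were $0$, this circle would bound a disc in $\mathcal A$. So $\delta\neq0$ eventually along such sequences, and $\delta\not\equiv0$.

*The zeros of $g$.* Consider the colours that have an $m$-pair. Let $\mathcal S^\circ\subset\mathcal S\cap\mathcal P$ be the connected open set where $\delta$, the $\epsilon_r$ and the $\epsilon_r^2+4\delta$ are nonzero, and the $\epsilon_r^2$ are distinct.

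By (2), $g(v,v')g(v',v)$ is a unit times $\prod_r(\kappa^2-\epsilon_r^2)$. The points with $\kappa=\epsilon_r$ have the form $(t,t')$ and $(-t',-t)$. Thus $g$ has a simple zero at exactly one of $(t,t'),(t',t)$, and at exactly one of $(-t',-t),(-t,-t')$.

The number of zeros with $\kappa=\epsilon_r$ is constant on $\mathcal S^\circ$. In the limit the two points with $\kappa=\epsilon_r$ become $\sigma=b_r-j$, where $j$ runs over the $m$-pair. By (2) and Proposition 2.5, such a point is a zero exactly when $j$ is a hole. So the number of holes in the pair is the same for all the sequences.

If the pair is not mixed, the $v'$-coordinates of its two zeros have product $-\delta$. If it is mixed, let $(t_r,t_r')$ be the zero with $\kappa=\epsilon_r$. The other zero is $(-t_r,-t_r')$, and the product is $-\delta^2/t_r^2$. The function $t_r$ is holomorphic and bounded on $\mathcal S^\circ$. It tends to $\epsilon_r$ if the hole is the lower site, and to $0$ otherwise.

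*Jensen's formula.* The winding number $n$ of $g$ on $|v|=\theta$ is constant on $\mathcal S^\circ$. Let $n_0$ be the number of unmixed $m$-pairs. Counting the zeros of $\Phi$ near $m/2$ gives

$$n=2s_m+2+n_0+2|I_m|.$$

So $\nu_m$ is constant, which completes the proof of 1.

Jensen's formula on $\mathcal A$, together with (6), gives $|\delta|^n\asymp|q|^{2m}\prod|v'|$, the product being over the zeros of $g$. This reads $|F_m|\asymp|q|^m$, which proves 2.

If $a^*$ is general, $v^{-n}g$ has a holomorphic logarithm on $\mathcal A$. Its means over the two boundary circles agree. In the limit,

$$U_m(\xi)^2=\lim_{v\to0}v^{2n}\,\frac{\Phi(-m/2-v)}{\Phi(m/2+v)},$$

which proves 3. ∎

Off the walls a class is a single label. So each point of $\overline{\mathcal P}$ over $(a,0)$, with $a$ off the walls, has a label, and this label is locally constant.

Call $a$ *unramified* if $\pi$ is étale over $(a,\lambda)$ for all but finitely many $\lambda$. A *sheet* at such an $a$ is one of the $N$ continuous sections over small $q>0$. If $a$ is off the walls, a sheet takes the label of its limit point.

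Call $a$ *regular* if it is off the walls and no $b_r\pm b_{r'}$ with $r\neq r'$ is an integer of absolute value less than $d$.

**Corollary 3.3.** *Fix $a^*$ and a small $\eta>0$. Let $a$ be regular, unramified and close enough to $a^*$. Let $H$ be the group of permutations of its sheets induced by loops in $|q|<\eta$, and let $O$ be an orbit of $H$.*

1. *The labels in $O$ lie in one class at $a^*$.*
2. *If $\nu_m\ge1$ and $|K_m|\le2$, then for $I\subset K_m$ the number of sheets in $O$ with $I_m=I$ is proportional to $\nu_m+1-|I|$. In particular, every $I$ with $|I|\le\nu_m$ occurs.*

**Proof.** The orbit lies in one $\mathcal S$, which gives 1. For 2 we may assume $K_m\ne\emptyset$.

Suppose that $K_m=\{r,r'\}$. The class contains a label with $I_m=\{r\}$. For that label,

$$|D_r|\ge|b_r^*|+\tfrac{m+1}2,\qquad|D_{r'}|\ge|b^*_{r'}|-\tfrac{m-1}2.$$

So the integers $b_r^*\pm b_{r'}^*$ have absolute value less than $d$. Since $a$ is regular, $\epsilon_r^2\ne\epsilon_{r'}^2$.

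Let $C_m$ be the curve $\{t_r(t_r-\epsilon_r)=\delta,\ r\in K_m\}$. By (5) there is $\eta'>0$ such that $|\delta|<\eta'$ and $|\epsilon_r|^2<\eta'$ imply $|q|<\eta/2$. The part $|\delta|<\eta'$ of $C_m$ is smooth and connected, because the branch points $-\epsilon_r^2/4$ are distinct and lie in this disc.

The Riemann surface of $O$ over $|q|<\eta$ maps to $C_m$. The map is proper over this part, say of degree $k\ge1$. Consider the point of $C_m$ where $t_r=\epsilon_r$ for $r\in I$ and $t_r=0$ otherwise. There $F_m$ has order $\nu_m+1-|I|$. By (5), the orders of $q$ at the preimages of this point add up to $k(\nu_m+1-|I|)/m$. This sum is the number of sheets in question. ∎

We call $H$ the *local group* at $a^*$.

## 4. Counting and separating the sheets

Let $n(\ell)$ be the number of sheets with label $\ell$ at a general $a$. It does not depend on $a$, because the complement of the walls in $W$ is connected. Let $\ell_{\rm row}$ be the only label with $d-\frac12\in D_1$. Its first diagram is the one-row partition $(d)$.

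**Lemma 4.1.** *We have $n(\ell_{\rm row})=1$. On this sheet, the numbers $\cosh\rho_l$ tend to the zeros of the Jacobi polynomial $P_d^{(-a_0-1,-a_1-1)}$.*

**Proof.** For this label $k_0=d$, and $T_0(\sigma)=0$ at $\sigma=d-\frac12-b_1$. So $J_\sigma$ is an eigenvector of the half-turns about $0$ and $\pi i$. By Lemma 2.1 no pole tends to these points. The multiplier $e^{2\pi i\sigma}$ shows that the exponents of $J_\sigma$ there are $\frac12+a_0$ and $\frac12+a_1$. Hence

$$J_\sigma=\sinh^{1/2+a_0}(x/2)\,\cosh^{1/2+a_1}(x/2)\,\frac{Q_1(\cosh x)}{Q(\cosh x)},\qquad Q(z)=\prod_l(z-\cosh\rho_l),$$

with $Q_1$ a polynomial. The behaviour at $-\infty$ forces $Q_1$ to be constant. Now $1/J_\sigma$ is an eigenfunction for the potential

$$u_0-2(\log J_\sigma)''=\big((a_0+1)^2-\tfrac14\big)p(x)+\big((a_1+1)^2-\tfrac14\big)p(x-\pi i).$$

This is Jacobi's equation for $Q$. Conversely, reversing this Darboux transformation shows that the Jacobi zeros solve (D-G) at $q=0$, with $T_0(d-\frac12-b_1)=0$.

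The system (D-G) defines the critical points of

$$\sum_{l,i}a_i^2\wp(\rho_l-\omega_i)+2\sum_{k<l}\big(\wp(\rho_l-\rho_k)+\wp(\rho_l+\rho_k)\big).$$

For $a_0,a_1<0$ the Jacobi zeros give $\rho_l=i\theta_l$ with $0<\theta_l<\pi$. The function $p(i\theta)=-1/(4\sin^2(\theta/2))$ has negative second derivative, so the Hessian at $q=0$ is definite. It is therefore nondegenerate for generic $a_0,a_1$. The implicit function theorem gives exactly one sheet. ∎

**Proposition 4.2.** *For every label, $n(\ell)=\prod_m(s_m+1)$. Hence $N=p_6(d)$.*

**Proof.** Take $a^*$ with exactly one resonant colour $r$. Consider a class with $K_m=\{r\}$ and $\nu_m\ge1$. Summing Corollary 3.3 over the orbits gives

$$\nu_m\sum_{I_m=\emptyset}n(\ell)=(\nu_m+1)\sum_{I_m=\{r\}}n(\ell),\tag7$$

where the sums run over the class. The numbers $\prod(s_m+1)$ satisfy the same relation.

First let $\ell\ne\ell_{\rm row}$ have all $s_m=0$. Choose $r\ne1$ such that $D_r$ is not the vacuum. If there is no such colour, take $r=1$; then $D_1$ has at least two particles above its lowest hole. Let $i$ be the lowest hole of $D_r$, and $i+m$ the lowest particle above it.

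On the wall $b_r=i+m/2$, these two sites form the only inverted pair. The class consists of $\ell$ and a label $\ell'$ with $s_m=1$, so $n(\ell')=2n(\ell)$.

On the wall $b_1=\max D_1+m/2$, the label $\ell'$ has no inverted pair. Its class consists of $\ell'$ and a label $\ell''$ which has $s=0$ and a larger $\max D_1$. So $n(\ell')=2n(\ell'')$, and $n(\ell)=n(\ell'')$. Repeating this step we reach $\ell_{\rm row}$. Hence $n(\ell)=1$.

Now use induction on $\sum ms_m$. If $s_m\ge1$, then $\ell$ has no inverted pair on the wall $b_1=\max D_1+m/2$. All other labels of its class have a smaller sum, so (7) determines $n(\ell)$.

Finally, the four diagrams contribute $\prod(1-t^m)^{-4}$ to the generating series. The $s_m$ contribute $\prod_m\sum_s(s+1)t^{ms}=\prod(1-t^m)^{-2}$. ∎

For a sheet $B$ at a general $a$, put

$$c_m(B)=\lim_{q\to0}\delta_m\,q^{-m/(s_m+1)}\ne0 .$$

If $B$ and $B'$ have the same label, then $c_m(B)/c_m(B')$ is a $(2s_m+2)$-th root of unity, by Proposition 3.2(3). This ratio is locally constant in $a$.

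**Lemma 4.3.** *A sheet is determined by its label and by the numbers $c_m$ with $s_m\ge1$.*

**Proof.** Fix a label, and take $a^*$ on the wall $b_1=\max D_1+m/2$ and on no other. Then $K_m=\{1\}$, $I_m=\emptyset$, and $K_{m'}=\emptyset$ for $m'<m$. By (5), at $q=0$,

$$c_m^{s_m+1}=-\epsilon_1U_m,\qquad c_{m'}^{s_{m'}+1}=U_{m'} .$$

The units are nearly constant and the ratios above are roots of unity of bounded order. So transport around the wall multiplies $c_m$ by exactly $e^{2\pi i/(s_m+1)}$, and fixes $c_{m'}$ for $m'<m$.

Applying these loops for increasing $m$ produces $\prod(s_m+1)$ distinct vectors $(c_m)_{s_m\ge1}$. By Proposition 4.2, this is the number of sheets with the given label. ∎

**Proposition 4.4.** *Suppose that the class of $\xi$ has $|K_m|\le2$ whenever $\nu_m\ge1$, and let $K$ be the union of these $K_m$. If $\mathcal S$ is small enough, $\pi$ is étale at the points of $\mathcal S$ where $q\ne0$ and $\epsilon_r=0$ for all $r\in K$. In particular, every $a$ off the walls is unramified.*

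**Proof.** Consider only the $m$ with $\nu_m\ge1$. The map $F_m:C_m\to\mathbb C$ is finite; for $K_m=\emptyset$ we take $C_m$ to be the $\delta$-line. It is homogeneous of positive degree when $t_r,\epsilon_r$ have weight $1$ and $\delta$ has weight $2$. When the $\epsilon_r$ with $r\in K_m$ vanish, it is unramified over $\mathbb C^*$.

Fix a generic vector $\epsilon^0$. For $\epsilon=c\epsilon^0$ with $c>0$, the critical values of $F_m$ lie on finitely many rays, independent of $c$. Choose $\varphi$ so that no $e^{im\varphi}U_m(\xi)$ lies on these rays.

Start at $q=0$ and $\epsilon=c\epsilon^0$, with $c$ small and $a$ general. Join this point to the given point of the base by a path in three parts:

- let $|q|$ grow, with $\arg q=\varphi$;
- let $c$ decrease to $0$;
- move within $\{q\ne0,\ \epsilon_r=0\text{ for }r\in K\}$.

Fix a small $\theta>0$, and then take $\mathcal S$ small enough. Along the path, the disc with centre $q^mU_m(\xi)$ and radius $\theta|q|^m$ contains all values of $q^mU_m$ and no critical value of $F_m$. This remains true when we perturb the path slightly, so that it lies in $\mathcal U$ apart from its ends.

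Each sheet in $\mathcal S$ lifts the path. By (5), the lift follows one branch of each $F_m^{-1}$ on the moving disc. Two sheets following the same branches have the same sets $I_m$, hence the same label. Their ratios $c_m(B)/c_m(B')$ are close to $1$, hence equal to $1$. By Lemma 4.3 the two sheets coincide.

So distinct sheets end at distinct points. The fibre has as many points as the degree of $\mathcal S$, and $\pi$ is étale there. ∎

## 5. On the monodromy of even hyper-elliptic potentials

Throughout this section $d\ge2$.

**Definition 5.1.** An irreducible subvariety $Y\subset\mathbb C^4$ is *admissible* if $\dim Y\ge3$, it contains a regular point, and it meets every wall.

Fix an admissible $Y$. Each component of its intersection with a wall has dimension at least $2$. So at a very general point of such a component at most two colours are resonant, and Corollary 3.3(2) applies to every $m$ with $\nu_m\geq1$. If two colours are resonant there, the component is a plane $\{b_r=c,\ b_{r'}=c'\}$. "At a wall" will mean at such a very general point.

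There are a dense Zariski open set $Y^\circ\subset Y$ and a divisor in $Y^\circ\times\mathbb P^1$, finite étale over $Y^\circ$ and containing $\lambda=0$, outside which $\pi$ is étale. The complement of this divisor is a fibre bundle over $Y^\circ$. Hence the monodromy groups $G_a$ of $\pi$ over the lines $\{a\}\times\mathbb P^1$, for $a\in Y^\circ$, correspond to each other under transport.

For a regular $a\in Y^\circ$, write $B\sim B'$ if $B=B'$ or the transposition $(B\,B')$ lies in $G_a$. This is a $G_a$-invariant equivalence relation. Let $A$ be the sheet with label $\ell_{\rm row}$, and let $\mathcal J$ be its equivalence class. We note two properties.

- A subgroup of $G_a$ that fixes an element of $\mathcal J$ preserves $\mathcal J$.
- The labels occurring in $\mathcal J$, and those occurring in its complement, do not depend on $a$. Indeed, the regular points of $Y^\circ$ form a connected set.

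Let $\ell_1$ be the label whose first diagram is the row $(d-1)$ and which has $s_1=1$. The results 3.2, 3.3 and 4.2–4.4 are symmetric in the colours, so we may renumber the colours in the next three proofs.

**Lemma 5.2.** *After renumbering the colours, $\mathcal J$ contains a sheet with label $\ell_1$.*

**Proof.** We first choose $a^*\in Y$ with $b_1^*=d-1$. If there is such a point with no other resonant colour, take it. Otherwise $Y$ contains a plane, which after renumbering is $\{b_2=d-1,\ b_3=c\}$. Take $a^*$ on this plane with $b_1^*=d-1$ and with colour $4$ non-resonant.

In both cases $Y$ contains points $a$ arbitrarily close to $a^*$ with $\epsilon_1\ne0$ and with $\epsilon_r=0$ for the other resonant colours.

Suppose that a class has $1\in K_m$ and $\nu_m\ge1$. Then one of its labels has a particle of $D_1$ at $d-1+m/2$. So $m=1$, and this is the class of $\ell_{\rm row}$. By Proposition 4.4, the neighbourhoods $\mathcal S$ belonging to all other classes are étale over $(a,q)$ for $q\ne0$.

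The class of $\ell_{\rm row}$ has $\nu_1=1$ and $\nu_m=0$ for $m>1$. It has $K_1=\{1\}$, except when $b_3^*=0$, in which case $K_1=\{1,3\}$. Accordingly it has three or four sheets, two of them with label $\ell_1$. By Corollary 3.3 they form one orbit, and so lie in one $\mathcal S$.

Since $n(\ell_{\rm row})=1$, the degree $k$ in the proof of that corollary is $1$. So the finite map $(a,(t_r))$ identifies the germ of $\mathcal S$ with that of $\mathbb C^5$, or of the normal quadric $t_1(t_1-\epsilon_1)=t_3(t_3-\epsilon_3)$. Over our point $a$, equation (5) becomes

$$qU_1=t_1^2(t_1-\epsilon_1),\qquad\text{or}\qquad qU_1=t_1t_3\ \text{ on the conic }\ t_3^2=t_1(t_1-\epsilon_1).$$

Rescale the $t_r$ by $\epsilon_1$ and let $a\to a^*$, so that $U_1$ tends to a constant. Over $q\ne0$, the first map has one simple critical point, near $t_1=\frac23\epsilon_1$. The second has two, near $t_1=\frac34\epsilon_1$, with nearly opposite critical values. A small loop around one critical value therefore induces a transposition of the $N$ sheets. In the second case, a small loop around $q=0$ also induces a $3$-cycle on the four sheets of $\mathcal S$, since $t_1t_3$ has a triple zero and a simple zero.

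These loops have the same effect at regular points of $Y^\circ$ near $a$. There the local group is transitive on the sheets of $\mathcal S$. It is primitive on them, since there are either three sheets, or four sheets and a $3$-cycle. So these sheets are all equivalent. ∎

**Lemma 5.3.** *At every point of $Y$, the local group preserves $\mathcal J$.*

**Proof.** The label $\ell_{\rm row}$ has an inverted pair only if $2b_1^*$ is an integer $\ge d-1$. Otherwise it is alone in its class, and the local group fixes $A$.

Starting from $\ell_1$, apply Corollary 3.3 at the following three walls. At each of them $A$ is fixed and only one $\nu_m$ is nonzero.

1. At $b_1=-1$, take $I_1=\{1\}$. This gives the label whose first diagram is the partition $(d-1,1)$.
2. At $b_1=(d-3)/2$, take $I_d=\emptyset$. This gives the label with $s_d=1$.
3. At $b_1=(1-d)/2$, take $I_d=\{1\}$. This gives the label whose first diagram is the column $(1^d)$.

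So $\mathcal J$ contains the unique sheet $A'$ with the column label. That label has an inverted pair only if $2b_1^*$ is an integer $\le1-d$. Every local group thus fixes $A$ or $A'$. ∎

**Proposition 5.4.** *For every $a\in Y^\circ$, the group $G_a$ is the full symmetric group.*

**Proof.** It suffices to show that $\mathcal J$ contains all the sheets. Suppose not, and let $\mathcal L$ be the set of labels of the sheets outside $\mathcal J$. By Lemma 5.3, these sheets form a union of orbits of every local group.

The *width* of a non-vacuum diagram is the distance from its lowest hole to its highest particle. Let $L$ be the largest number that occurs in a label of $\mathcal L$, either as a width or as an index $m$ with $s_m\ge1$.

Suppose that a label in $\mathcal L$ has a diagram $D_r$ of width $w$, and also $s_m\ge1$. At the wall $b_r=\max D_r+m/2$, the upper site of every pair of colour $r$ is a hole. So the lowest hole of $D_r$ remains a hole throughout the class. Taking $I_m=\{r\}$ gives a label in $\mathcal L$ with a width at least $w+m$. Hence $w+m\le L$. This has two consequences for labels in $\mathcal L$.

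(i) If $s_L\ge1$, all four diagrams are the vacuum.

(ii) If some diagram has width $L$, then $s=0$.

Some label $\ell\in\mathcal L$ has $s_L\ge1$. Indeed, a diagram of width $L$ has an inverted $L$-pair at a suitable wall, and there we may take $I_L=\emptyset$. From now on $s_m$ refers to $\ell$.

Take any $a^*\in Y$, and an orbit $O$ outside $\mathcal J$ containing a sheet with label $\ell$. Since $\nu_L\ge1$, each label in $O$ falls under (i) or (ii). So **each label in $O$ either equals $\ell$ or has $s=0$**. As the diagrams of $\ell$ are the vacuum,

$$K_m=\{r:b_r^*\in W_m\},\qquad W_m=\big\{\tfrac{1-m}2,\tfrac{3-m}2,\dots,\tfrac{m-1}2\big\}.$$

Suppose that $s_m\ge1$. At the wall $b_1=(m-1)/2$, taking $I_m=\{1\}$ gives a label in $O$, other than $\ell$, in which $s_m$ is lowered by $1$. Hence $s_m=1$. If $m=d$, this new label is $\ell_{\rm row}$, which is impossible because $A\in\mathcal J$. So $L<d$, and there is $m<L$ with $s_m=1$.

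Whenever $|K_m|\le2$ and $|K_L|\le2$, Corollary 3.3 computes the proportion of sheets of $O$ with label $\ell$ in two ways:

$$\frac2{2+|K_m|}=\frac2{2+|K_L|}.$$

Thus $|K_m|=|K_L|$.

Apply this at the wall $b_1=(L-1)/2$, a value in $W_L\setminus W_m$. A second colour, say $2$, must be resonant there, with $b_2^*\in W_m\setminus W_L$. So $Y$ contains the plane on which $b_1$ and $b_2$ take these values. On this plane choose $b_3^*=(L-1)/2$ and colour $4$ non-resonant. Then $|K_L|=2$ and $|K_m|=1$, a contradiction. ∎

**Proof of the Main Theorem.**

1\) Let $\mathcal E_d$ be the Zariski closure of the set of $\alpha\in\mathbb N^4$ with $\min\mu_i\ge d$ for which the conclusion fails. Suppose that it has a component $Y$ of dimension at least $3$, which we view in the coordinates $a$. The offending points are dense in $Y$, so $Y$ is defined over $\mathbb Q$.

*$Y$ is admissible.* Renumbering the half-periods permutes the $a_i$ and acts on $\mathfrak X$ by an automorphism. If some $b_r$ is constant on $Y$, then $Y$ is that hyperplane, and we exchange $a_1$ and $a_2$. So we may assume that no $b_r$ is constant on $Y$.

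Up to sign, the numbers $b_r\pm b_{r'}$ are the $a_i$ and the $\frac12(a_0\pm a_1\pm a_2\pm a_3)$. By fact 3 and the condition $\min\mu_i\ge d$, a very general point of $Y$ is regular.

Suppose that $Y$ misses a wall $2b_r=n$. Then $Y$ has an equation $c+(2b_r-n)P=0$, with $c\in\mathbb Z\setminus\{0\}$ and $P\in\mathbb Z[2b_1,\dots,2b_4]$. At the offending points the integer $2b_r-n$ divides $c$. So $b_r$ takes finitely many values on a dense set and is constant, a contradiction.

Proposition 5.4 now applies. It remains to identify the sheets over $Y$ with the elements of $\mathcal Pot_X(\alpha,d)$. The variety $Z=\pi^{-1}(Y\times\mathbb P^1)$ is irreducible, of codimension at most $1$ in the normal variety $\overline{\mathcal P}$. So the map $\mathcal P\to\mathbb P^d$ recording the poles extends to a dense open subset of $Z$.

*The poles are generically distinct and away from the half-periods.* Take a very general $a\in Y$. Then $a_0$, $a_1$ and $a_0+a_1$ are not integers, and one of $a_0,a_1$ is irrational. By Lemma 2.1, the pole map is bounded in an affine chart near the point over $(a,0)$ with label $\ell_{\rm row}$ (in the original numbering of the colours). So it extends holomorphically to that point.

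By continuity, its value there is given by the Jacobi polynomial of Lemma 4.1. For these parameters that polynomial has $d$ simple zeros, all different from $\pm1$. Hence a generic point of $Z$ gives a potential of the form (1), and this potential satisfies (D-G).

*Distinct sheets give distinct potentials.* Giving the same potential is an equivalence relation invariant under the symmetric group. It is not the total relation. Indeed, $\delta_1$ depends only on the potential, and it has order $1$ in $q$ for $\ell_{\rm row}$ and order $\frac12$ for $\ell_1$. So the relation is equality.

*There are no other potentials.* By fact 2, an element of $\mathcal Pot_X(\alpha,d)$ is an isolated solution of $d$ equations in $d$ unknowns. It therefore persists when $(a,\lambda)$ is perturbed, and is a limit of points of $\mathcal P$. If the pole map is defined on all of $\pi^{-1}(a,\lambda)$, this element is the image of a point of that fibre.

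So the conclusion holds for all $\alpha\in\mathbb N^4$ in a dense Zariski open subset of $Y$. This contradicts the density of the offending points.

2\) If $\mu_i=d-1$, choose $a_i'=\pm a_i$ with $\sum_i a_i'=2d-2$. Let $u'=\sum_i\big((a_i'+1)^2-\frac14\big)\wp(x-\omega_i)$, and consider the $(d+1)$-dimensional space of functions

$$\chi=Q(\wp)\prod_{j=1}^3(\wp-e_j)^{-(2a_j'+1)/4},\qquad\deg Q\le d .$$

Among the functions of this form with $Q$ rational, these are the ones that are regular off the half-periods and have order in $-\frac12-a_i'+2\mathbb N$ at each $\omega_i$. Since $-\frac12-a_i'$ is a local exponent, the operator $\partial^2-u'$ preserves this space.

The other local exponent differs from $-\frac12-a_i'$ by an odd integer. So an eigenfunction $\chi$ in this space has order exactly $-\frac12-a_i'$ at each $\omega_i$. It follows that the eigenspaces are lines, and that $\chi$ has $d$ pairs of simple zeros off the half-periods.

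The Darboux transform $u'-2(\log\chi)''$ then lies in $\mathcal Pot_X(\alpha,d)$, up to an additive constant. These transforms form a nonempty monodromy-invariant subset with at most $d+1<p_6(d)$ elements. ∎

**Corollary 5.5.** *Let $\alpha$ be as in part 1 of the Main Theorem.*

1. *The pole divisor of a potential in $\mathcal Pot_X(\alpha,d)$, as a function of $\lambda$, is not expressible by radicals.*
2. *For $\lambda\in\mathbb Q$ outside a thin set, $\operatorname{Gal}(\overline{\mathbb Q}/\mathbb Q)$ acts on the $p_6(d)$ pole divisors as the full symmetric group.*
3. *For $d=2$, the $27$ rational curves of the Severi set $\mathcal{SV}_X(\mu,2)$ of [T2] have monodromy group $S_{27}$.*

**Proof.** The symmetric group on at least $27$ letters is not solvable, which gives 1. The system (D-G) is defined over $\mathbb Q(\lambda)$, so 2 follows from Hilbert's irreducibility theorem. For 3, when $\min\mu_i\ge2$ and $X$ is generic, taking spectral curves is a bijection from $\mathcal Pot_X(\alpha,2)$ onto $\mathcal{SV}_X(\mu,2)$ [T2, §§5.12–5.13]. ∎

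**Remark (the exceptional set).** One would like the Main Theorem to hold for every $\alpha$ with $\min\mu_i\ge d$. Our argument does not give this. A subvariety of smaller dimension may lie in a wall for every numbering of the half-periods. It may also meet a wall only at points with four resonant colours. At such a point a class can have $|K_m|=4$ and $\nu_m=1$. Then $F_m$ is homogeneous of degree zero, and the proof of Corollary 3.3(2) breaks down.

## Appendix A. Floquet solutions on a long strip

**Proof of Proposition 2.3.** Let $E=k^2$, with $k$ in a compact subset of $\mathbb C\setminus\frac12\mathbb Z$. Fix a large $\Delta$. On a vertical line of the strip at distance $\Delta'\ge\Delta$ from the nearest $X_i$, we have $|u|\le Ce^{-\Delta'}$.

The operator $\partial_x+2k$ has a uniformly bounded inverse on continuous $2\pi i$-periodic functions on this line. By the contraction principle, the equation

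$$w'+2kw=u-w^2$$

has a periodic solution with $|w|\le C'e^{-\Delta'}$. Then $\psi_\sigma=\exp\int(k+w)$ is a Floquet solution, with exponent $\sigma=k+\operatorname{mean}(w)$.

Its multiplier is the simple eigenvalue of $M$ near $e^{2\pi ik}$. So $\sigma$ and the line $\mathbb C\psi_\sigma$ do not depend on the vertical line chosen. Taking a line in the middle of a gap shows that $\sigma\to k$ uniformly. As $\sigma$ is holomorphic in $k$, it can serve as a coordinate.

The logarithmic derivative of $e^{-\sigma x}\psi_\sigma$ is $O(e^{-\Delta'})$. This function is therefore constant, up to a factor $1+O(e^{-\Delta})$, on each gap $X_{i+1}+\Delta\le\operatorname{Re}x\le X_i-\Delta$.

Near each $X_i$, a suitable multiple of $\psi_\sigma$ converges to the Floquet solution of the limit potential with the same multiplier. Normalize $\psi_\sigma$ so that it tends to the solution $J_\sigma$ of $u_0$. For $0<i<h$ we have $J_\sigma=T_i(\sigma)J^+_{-\sigma}$. So crossing $X_i$ from right to left divides $e^{-\sigma x}\psi_\sigma$ by $T_i(\sigma)\big(1+O(e^{-\Delta})+o(1)\big)$.

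Put $T=\prod_{0<i<h}T_i$. Let $q\to0$ and then $\Delta\to\infty$. We obtain

$$q^{-\sigma}\psi_\sigma(\log q-\tilde x)\longrightarrow T(\sigma)^{-1}J_{-\sigma}(\tilde x),$$

where $J_{-\sigma}$ belongs to $u_h$. In the basis $(\psi_\sigma,\psi_{-\sigma})$, using $T(\sigma)T(-\sigma)=1$, this gives

$$R_{21}\to T_0(\sigma),\qquad R_{12}\to T_0(-\sigma),\qquad q^{2\sigma}\tilde R_{12}\to T(\sigma)^2T_h(\sigma).$$

Since $f=4\sin^2(2\pi\sigma)R_{21}\tilde R_{12}$, the proposition follows. ∎

## References

[CM] R. Conti, D. Masoero, *Counting monster potentials*, J. High Energy Phys. 2021, no. 2, 059.

[CWW] Y.-C. Chou, C.-L. Wang, P.-S. Wu, *A theory of generalized Lamé curves*, arXiv:2604.21880.

[DG] J. J. Duistermaat, F. A. Grünbaum, *Differential equations in the spectral parameter*, Comm. Math. Phys. 103 (1986), 177–240.

[EGMP] A. Eremenko, A. Gabrielov, G. Mondello, D. Panov, *Moduli spaces for Lamé functions and Abelian integrals of the second kind*, arXiv:2006.16837.

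[GGM] D. Gómez-Ullate, Y. Grandati, R. Milson, *Shape invariance and equivalence relations for pseudo-Wronskians of Laguerre and Jacobi polynomials*, J. Phys. A 51 (2018), 345201.

[GW] F. Gesztesy, R. Weikard, *Picard potentials and Hill's equation on a torus*, Acta Math. 176 (1996), 73–107.

[H] J. Harris, *Galois groups of enumerative problems*, Duke Math. J. 46 (1979), 685–724.

[J] M. Jimbo, *Monodromy problem and the boundary condition for some Painlevé equations*, Publ. RIMS 18 (1982), 1137–1161.

[O] A. A. Oblomkov, *Monodromy-free Schrödinger operators with quadratically increasing potentials*, Theoret. Math. Phys. 121 (1999), 1574–1584.

[T1] A. Treibich, *Hyperelliptic tangential covers and finite-gap potentials*, Russian Math. Surveys 56 (2001), 1107–1151.

[T2] A. Treibich, *Hyperelliptic tangential covers and even elliptic finite-gap potentials, back and forth*, arXiv preprint, January 2025.

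[TV1] A. Treibich, J.-L. Verdier, *Solitons elliptiques*, The Grothendieck Festschrift III, Progr. Math. 88 (1990), 437–480.

[TV2] A. Treibich, J.-L. Verdier, *Revêtements exceptionnels et sommes de 4 nombres triangulaires*, Duke Math. J. 68 (1992), 217–236.

[YZ] S.-T. Yau, E. Zaslow, *BPS states, string duality, and nodal curves on K3*, Nuclear Phys. B 471 (1996), 503–512.

[Z] S. Zhan, *Monodromy of rational curves on K3 surfaces of low genus*, arXiv:2004.08719.
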